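\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\T}{\mathcal T}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\mm}{\mathbf m}
\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\gw}{\operatorname{GW}}
\newcommand{\bl}{\operatorname{Bl}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\lll}{\langle\!\langle}
\newcommand{\rrr}{\rangle\!\rangle}
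\newcommand{\er}{\hfill$\Diamond$}

\begin{document}

\title{A closed formula for local tangency invariants in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDuff and Siegel gave a recursion which computes counts of rational curves with a local tangency constraint in a symplectic four-manifold from Gromov--Witten invariants of blowups, and asked for an analog in higher dimensions. We give a closed formula which holds for closed symplectic manifolds of every dimension. It writes the count as an alternating binomial sum of one-point primary invariants of blowups along submanifolds of real codimension four. In dimension four we also treat curves of any genus with multibranched constraints.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Some of the oldest numbers in enumerative geometry count curves which osculate a hypersurface. At a general point of a general surface of large degree in $\CP^3$ there are two lines with contact order three, as Salmon knew, and Darboux found in 1880 that there are $27$ conics with contact order seven (see \cite{Mu}). These numbers do not involve the degree of the surface, which suggests that a germ of a hypersurface is all that is needed to define them.

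Constraints of this kind were brought into symplectic geometry by Cieliebak--Mohnke \cite{CM1,CM2}. For a closed semipositive symplectic manifold $(M^{2n},\om)$ and a class $A\in H_2(M;\Z)$ with $c_1(A)=m+1$, McDuff--Siegel \cite{MS} used them to define an integer
$$N_{M,A}\lll\T^{m-1}p\rrr .$$
It counts rational curves in class $A$ having contact order $m$ with a local divisor at a point $p$. Their main result \cite[Thm.~1.2.1]{MS} is a recursive algorithm which, for $n=2$, computes this number from Gromov--Witten invariants of blowups of $M$. The proof uses four-dimensional tools such as the relative adjunction formula, and they ask in \cite[Rmk.~1.2.3(ii)]{MS} whether there is a natural analog for $n>2$.

A dimension count indicates what to look for. Raising a contact order by one is always one complex condition. Passing through a point is $n-1$ conditions, so the two match only when $n=2$. However, meeting a submanifold of complex codimension two is one condition for every $n$. We will blow up such submanifolds, and find that the recursion can then be replaced by a single formula.

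\subsection{Main results}

Throughout, $(M^{2n},\om)$ is closed and connected, $n\ge2$, and $\om(A)>0$. Curves are connected, and their genus $g$ satisfies
\begin{equation}\label{eq:standing}
g=0\quad\text{or}\quad n=2.
\end{equation}
We drop $g$ from the notation when it is zero.

Let $Z\subset M$ be a closed symplectic submanifold of real codimension four, and let $\pi:\bl_ZM\to M$ be a small blowup with exceptional divisor $E$. We write $F\cong\CP^1$ for a fiber of $E\to Z$, and also for its homology class and its Poincar\'e dual. The symbol $A-kF$ denotes the class $B$ with $\pi_*B=A$ and $E\cdot B=k$. If $Z$ is disconnected there are several such classes, and an invariant in class $A-kF$ means the sum over all of them.

\begin{thm}\label{thm:main}
Let $M$ be a closed symplectic manifold of any dimension $2n\geq 4$, and suppose $m:=c_1(A)-1\ge1$. There are symplectic submanifolds $Z_1,\dots,Z_m\subset M$ of real codimension four such that
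\begin{equation}\label{eq:main}
N_{M,A}\lll\T^{m-1}p\rrr=\sum_{s=1}^m(-1)^{m-s}\binom ms\,\gw_{\bl_{Z_s}M,\;A-mF}\lll F\rrr .
\end{equation}
If $n=2$, one can take $Z_s$ to be a set of $s$ points, and the formula holds in every genus $g$, with $m=c_1(A)+g-1$.
\end{thm}

The centers are easy to describe. Call a divisor $Y\subset M$ \emph{hollow} if it contains no holomorphic curve of genus at most $g$ and area at most $\om(A)$ (see Definition~\ref{def:hollow}). Then any almost complex hypersurfaces $Z_s\subset Y$ with $[Z_s]=s[Z_1]$ will do. In a projective manifold one can use complete intersections, and in general Donaldson submanifolds.

For semipositive $M$ the left side of \eqref{eq:main} is the invariant of \cite{MS}. The next theorem gives its meaning in the remaining cases, and is also one of the two steps in the proof.

\begin{thm}\label{thm:inv}
Let $N_{M,A,g}\lll\T^{m_1-1}p_1,\dots,\T^{m_b-1}p_b\rrr$ be the Gromov--Witten invariant relative to a hollow divisor $Y$, with contact order $m_i$ at fixed points $p_i\in Y$ and with all other intersections simple and unconstrained.
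\begin{itemize}
\item[(i)] This number is independent of $Y$ and is a symplectic deformation invariant.
\item[(ii)] Suppose that $b\ge1$, the constrained index is zero, and either $n=2$, or $g=0$ and $M$ is semipositive. Then it is the signed count of simple $J$-holomorphic curves with contact order $m_i$ to a local divisor at $p_i$, for generic $J$. In particular, for $g=0$ it is the invariant of \cite{MS}.
\end{itemize}
\end{thm}

A smooth plane curve of degree at least three is hollow for $g=0$. So part (ii) also proves the conjecture of \cite[\S2.4.2]{MS} on the equality of local and relative invariants.

The other step is Theorem~\ref{thm:blowup}, which expands the invariants of $\bl_ZM$ in relative invariants of $(M,Y)$. It shows that the Gromov--Witten invariant in \eqref{eq:main} is a polynomial in $s$ of degree less than $m$, whose constant term is $(-1)^{m-1}N_{M,A}\lll\T^{m-1}p\rrr$. Formula \eqref{eq:main} is then an extrapolation to $s=0$.

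In dimension four, the algorithm of \cite{MS} also computes the counts $N_{M,A}\lll\Pp_1,\dots,\Pp_b\rrr$ of rational curves having several branches through each $p_i$, with contact orders given by a partition $\Pp_i$. In \S\ref{sec:count} we define these in every genus as counts of immersed curves. To compute them, let $\mathsf e_k$, $\mathsf p_k$ and $\mathsf m_\Pp$ be the elementary, power sum and monomial symmetric functions.

\begin{thm}\label{thm:four}
Let $n=2$ and $m=c_1(A)+g-1\ge 1$. Define a linear functional $\Phi$ on symmetric functions of degree $m$ by
$$\Phi(\mathsf e_{k_1}\cdots\mathsf e_{k_r})=\gw_{\bl^rM,\;A-k_1E_1-\dots-k_rE_r,\;g}\qquad(k_i\ge1),$$
where $\bl^rM$ is the blowup at $r$ points. Then for all partitions with $\sum|\Pp_i|=m$ we have
$$N_{M,A,g}\lll\Pp_1,\dots,\Pp_b\rrr=\Phi(\mathsf m_{\Pp_1}\cdots\mathsf m_{\Pp_b}).$$
\end{thm}

\begin{remark}
(i) The closest results in higher dimensions are nonlinear recursions in terms of descendants. Muratore \cite{Mu} proves one for projective varieties, deduces independence of $Y$ in that setting, and shows that his numbers are enumerative for homogeneous varieties. Mikhalkin--Siegel \cite{MiS} obtain one for all ellipsoidal superpotentials within symplectic field theory. In another direction, Wang--You \cite{WY1,WY2} compute genus zero relative invariants of projective pairs on auxiliary spaces built from projective bundles. By comparison, \eqref{eq:main} is linear with integer coefficients, and uses only primary invariants of blowups of $M$ itself.

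(ii) Our degeneration is that of Gross--Pandharipande--Siebert \cite[\S5]{GPS}, which Arg\"uz--Gross \cite{AG} applied to toric varieties of higher dimension. Its connection with symmetric functions appears in \cite{RSW}. The triangularity argument in \S\ref{ss:indep} follows Maulik--Pandharipande \cite{MP} and Hu--Li--Ruan \cite{HLR}. The word ``hollow'' and the case $b=0$ of Theorem~\ref{thm:inv}(i) come from Tehrani--Zinger \cite{TZ1}. For $g=0$, Theorem~\ref{thm:four} can also be deduced from \cite[Thm.~1.2.4]{MS}.

(iii) For $n\ge3$ we prove nothing about positive genus, or about several branches through the same point. \er
\end{remark}

\section{Tangency constraints along a hollow divisor}

In this section we state the results from relative Gromov--Witten theory on which the paper rests, and then define the invariants. From now on dimensions and indices are complex, and a \emph{divisor} is a closed connected symplectic submanifold of codimension one. The letter $\gamma$ denotes a possibly empty list of rational cohomology classes of positive even degree.

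\subsection{Review of relative Gromov--Witten theory}

We use the theory of Li--Ruan \cite{LR}, with descendants as in \cite{HLR}. See also \cite{IP1,IP2}, the algebraic version \cite{Li}, and the critical survey \cite{TZ2}. We take the following three facts from the literature.

\smallskip\noindent
{\bf (R1) Virtual classes.} Let $V$ be a divisor in a closed symplectic manifold $X^{2n}$. Consider stable relative maps of genus $h$ and class $B$ with $\nu$ ordered marked points. Some of these are contact points, with prescribed orders adding up to $V\cdot B$. The moduli space carries a rational virtual class of dimension
\begin{equation}\label{eq:vdim}
(n-3)(1-h)+c_1(B)-V\cdot B+\nu .
\end{equation}
The resulting invariants are unchanged under deformation and satisfy the divisor equation. They are local, meaning that each is determined by any neighborhood of the set of maps satisfying the constraints. If this set consists of regular maps with smooth domain and no automorphisms, the invariant is their signed count.

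\smallskip\noindent
{\bf (R2) The sum formula.} Suppose that a symplectic cut splits $X$ into $(X_1,V)$ and $(X_2,V)$. Fix a class $B\in H_2(X_1\cup_VX_2)$ and insertions pulled back from $X_1\cup_VX_2$, possibly with powers of $\psi$. Then the sum of the genus $g$ invariants of $X$ over all classes mapping to $B$ is
$$\sum_\Gamma\frac{\prod_ed_e}{|\Aut\Gamma|}\,I_\Gamma .$$
Here $\Gamma$ is a connected bipartite graph with edge weights $d_e\ge1$. Each vertex belongs to $X_1$ or $X_2$ and carries a genus, a class and some of the insertions. The classes add up to $B$, and the genera together with $b_1(\Gamma)$ add up to $g$. The number $I_\Gamma$ is the product of the relative invariants of the vertices, with contact orders $d_e$, contracted along each edge with the diagonal class of $V$.

\smallskip\noindent
{\bf (R3) Two integrals.} For genus zero, degree $d$ maps to $\CP^1$ with a single contact point over $\infty$:
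\begin{itemize}
\item[(a)] the invariant with one insertion $\psi^{d-1}\pt$ equals $1/d!$ \cite[\S1]{OP};
\item[(b)] with no other marked point, the Euler class of the bundle with fibers $H^1(u^*\Oo(-1))$ integrates to $(-1)^{d-1}/d^2$ \cite[Prop.~5.2]{GPS}.
\end{itemize}

\smallskip
For a divisor $Y\subset M$ and classes $\delta_i\in H^*(Y)$, we write
$$\langle\gamma\mid(d_1,\delta_1),\dots,(d_r,\delta_r)\rangle_{A,g}$$
for $1/\ell!$ times the invariant of $(M,Y)$ with the listed contact points and $\ell:=Y\cdot A-\sum d_i$ further unconstrained contact points of order one. It is zero if $\ell<0$.

\subsection{Hollow divisors and their hypersurfaces}

\begin{definition}\label{def:hollow}
Fix $g$ and $A$. An $\om$-tame almost complex structure $J_Y$ on a divisor $Y$ is {\bf hollow} if it has no nonconstant closed curve of genus at most $g$ and area at most $\om(A)$. We call $Y$ hollow if it has such a structure. A closed hypersurface $Z\subset Y$, possibly empty or disconnected, is {\bf admissible} if it is $J_Y$-complex for some hollow $J_Y$.
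\end{definition}

Hollowness of $J_Y$ is a $C^0$-open condition, since Gromov compactness holds for $C^0$-convergent almost complex structures \cite{IS}. The first half of the next lemma follows \cite[\S8]{CM1}.

\begin{lemma}\label{lem:exist}
For every $m$ there is a hollow divisor $Y$ with nonempty admissible hypersurfaces $Z_1,\dots,Z_m$ such that $[Z_s]=s[Z_1]$ in $H^2(Y;\mathbb Q)$. If $n=2$, then $Z_s$ may be any $s$ points of $Y$.
\end{lemma}

\begin{proof}
Approximate $\om$ by a rational form and rescale. This gives an integral symplectic form $\om'$ and an $\om'$-compatible $J'$ tamed by $\om$. By Donaldson's theorem \cite{D}, for all large $k$ there is a connected divisor $Y$ dual to $k[\om']$ which is complex for a compatible $J_k$, where $J_k\to J'$ in $C^0$.

If $n=2$, the area of $Y$ exceeds $\om(A)$ for large $k$, and we are done.

Let $n\ge3$, so that $g=0$. Fix a closed form $\alpha$ representing $c_1(M)$. There is a constant $C$ with $\alpha(v,Jv)\le C\om'(v,Jv)$ for all $J$ near $J'$. Let $J_Y$ be a small generic compatible perturbation of $J_k|_Y$. A simple $J_Y$-sphere of class $B$ has $\om'(B)\ge1$, and its index in $Y$ is at most $n-4+(C-k)\om'(B)$. This is negative for large $k$, so there are no $J_Y$-spheres.

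Now apply Donaldson's theorem to $(Y,\om',J_Y)$. For large $l$ it gives hypersurfaces $Z_s$ dual to $sl[\om']$, each of which is complex for a structure so $C^0$-close to $J_Y$ that it is still hollow.
\end{proof}

\begin{definition}\label{def:N}
For hollow $Y$ and $\mm=(m_1,\dots,m_b)$ with $b\ge0$ and $m_i\ge1$, put
$$N^Y_{M,A,g}(\mm;\gamma):=\langle\gamma\mid(\mm,\pt)\rangle_{A,g},$$
where $(\mm,\pt)$ abbreviates $(m_1,\pt),\dots,(m_b,\pt)$. We write $|\mm|=\sum m_i$. For $b\geq1$ and classes of nonpositive area, we define this number to be zero.
\end{definition}

To lift almost complex structures to the blowup we need a normal form along $Z$.

\begin{lemma}\label{lem:straight}
Let $Z\subset Y$ be admissible and let $S\subset Y$ be finite. There exist a hollow $J_Y$, a Hermitian line bundle $L\to Y$ with connection, and a section $\sigma$ vanishing transversely with zero set $Z$, such that:
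\begin{itemize}
\item $\nabla\sigma$ is complex linear on a neighborhood of $Z$;
\item near $S$, the structure $J_Y$ is integrable and the connection is flat.
\end{itemize}
\end{lemma}

\begin{proof}
Start with a hollow $J$ preserving $Z$. Choose $L$ and $\sigma$ with $\nabla\sigma$ complex linear along $Z$, and with the connection flat near $S$. Structures close to $J$ correspond to small bundle maps $\mu:T^{0,1}Y\to T^{1,0}Y$. The condition that $\nabla\sigma$ be complex linear for the new structure is the affine equation
$$\bar\partial\sigma+\partial\sigma\circ\mu=0 .$$
Along $Z$ we have $\bar\partial\sigma=0$ and $\partial\sigma\neq0$, so near $Z$ there is a solution vanishing on $Z$.

Near $q\in S$, choose complex coordinates whose differentials at $q$ are $J$-linear. If $q\in Z$, take the first coordinate to be $\sigma$ in a flat trivialization. These coordinates define an integrable structure with $\mu(q)=0$, which solves the equation if $q\in Z$.

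Patch these choices by a partition of unity, and cut off outside a small neighborhood of $Z\cup S$. The resulting $\mu$ is as $C^0$-small as we like, so the new structure is hollow.
\end{proof}

Let $N_Y$ be the normal bundle of $Y$, with a Hermitian connection which is flat near $S$. Together with $J_Y$ it defines an almost complex structure on $P:=\mathbb P(N_Y\oplus\C)$, and a tame one on a tubular neighborhood of $Y$ in $M$. We say that these have \emph{bundle type}.

View $Z$ inside the zero section, and let $v$ be the tautological section of the pullback of $N_Y$. Then $Z$ is the zero set of $(\sigma,v)$, whose covariant derivative is complex linear near $Z$. There the blowup is the set of lines in $L\oplus N_Y$ which contain $(\sigma,v)$. This set is a smooth submanifold and is the closure of a holomorphic section, so it is almost complex. Thus $\wt P:=\bl_ZP$ and $\bl_ZM$ have almost complex structures making the blowdown maps holomorphic. These are tamed by the symplectic forms of small blowups.

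\section{Relationships between tangency constraints and blowups}

This section consists of one application of the sum formula. We use it twice: with $Z$ empty to show that $N^Y$ is independent of $Y$, and with $Z$ nonempty to compute the invariants of the blowup.

\subsection{Degenerating a blowup}\label{ss:deg}

Fix a hollow $Y$ and an admissible $Z$, and put $\wt M=\bl_ZM$. Cutting $M$ along the boundary of a thin tubular neighborhood of $Y$ produces, up to deformation, the pairs $(M,Y)$ and $(P,Y_\infty)$, where $Y_\infty$ is the section at infinity. A sufficiently small blowup along $Z$ commutes with the cut. Hence $\wt M$ is split into $(M,Y)$ and $(\wt P,Y_\infty)$.

The projection $\rho:\wt P\to Y$ is holomorphic. Its fibers over $Y\setminus Z$ are spheres. Its fibers over $Z$ are unions $F\cup F'$, where $F'$ is the proper transform of a fiber of $P$. We have
$$c_1(F)=c_1(F')=1,\quad Y_\infty\cdot F=0,\quad Y_\infty\cdot F'=1,\quad E\cdot F=-1,\quad E\cdot F'=1.$$

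We apply (R2) to the descendant invariant
\begin{equation}\label{eq:desc}
\gw_{\wt M,A-kF,g}\lll\psi^{m_1-1}\pt,\dots,\psi^{m_b-1}\pt,\gamma\rrr,
\end{equation}
and, if $Z\neq\varnothing$, also to the same invariant with one more insertion $F$. The classes $\gamma$ come from $M$, and are extended over $\wt P$ by pulling back along $\rho$. We put the $b$ points in distinct fibers of $\wt P$ over $Y\setminus Z$, and we put $F$ over a point $z\in Z$. Call these insertions \emph{special}. In Lemma~\ref{lem:straight}, let $S$ contain their base points and a point in each component of $Z$.

Call a vertex \emph{black} if it belongs to $M$ and \emph{white} if it belongs to $\wt P$. A white vertex with a single edge determines a class in $H^*(Y)$, which is inserted at the corresponding contact point of its black neighbor. We call this class its \emph{output}.

\begin{lemma}\label{lem:white}
In a graph with $I_\Gamma\ne0$, every white vertex has one of the following types.
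\begin{itemize}
\item[(1)] It has genus zero, class $F+F'$, one edge and no insertions. Its output is $1$.
\item[(2)] It has genus zero, class $dF'$, one edge and no insertions. Its output is $\frac{(-1)^{d-1}}{d^2}[Z]$.
\item[(3)] It has genus zero, class $dF'$, one edge and the single insertion $F$. Its output is $\frac{(-1)^{d-1}}{d}\pt$.
\item[(4)] It has genus $h$, a class which is a multiple of $F+F'$, the single insertion $\psi^{m_i-1}\pt$, and edges of weights $\mathbf d=(d_1,\dots,d_j)$ satisfying
\begin{equation}\label{eq:type4}
d_1+\dots+d_j+(j-1)+h=m_i .
\end{equation}
It inserts $\pt$ along each edge, and contributes a factor $w_h(m_i|\mathbf d)$ which depends only on $n,h,m_i,\mathbf d$. Moreover $w_0(m|m)=1/m!$.
\end{itemize}
\end{lemma}

\begin{proof}
Every vertex is represented by a holomorphic curve. After projecting to $M$, these curves have nonnegative areas adding up to $\om(A)$. By hollowness, each curve of a white vertex lies in one fiber of $\rho$. Since $A\ne0$ there is a black vertex, so each white vertex has at least one edge.

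Consider a white vertex of genus $h$ with $\nu\ge1$ marked points, counting both edges and insertions. Its class is $dF'+cF$ with $d\ge1$ and $c\ge0$. By \eqref{eq:standing} and \eqref{eq:vdim}, its moduli space has virtual dimension
\begin{equation}\label{eq:whitedim}
n-3+h+c+\nu .
\end{equation}
Let $\bar\rho$ be the map from this moduli space to $Y$ which records the fiber. Each evaluation map, composed with $\rho$, equals $\bar\rho$. If $c\neq d$, then $\bar\rho$ takes values in $Z$. The special insertions lie in different fibers, so the vertex carries at most one of them.

\emph{No special insertion.} All insertions are then pulled back by $\bar\rho$, so the pushforward of the virtual class by $\bar\rho$ must be nonzero.

If $c=d$, then \eqref{eq:whitedim} is at most $\dim Y=n-1$, which forces $h=0$ and $c=\nu=1$. Over a point of $Y\setminus Z$ there is exactly one curve, and it is regular. This is type (1).

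If $c\ne d$, then \eqref{eq:whitedim} is at most $\dim Z=n-2$, which forces $h=c=0$ and $\nu=1$. The pushforward is a combination of the components of $Z$, and by locality we can compute each coefficient over a point of $S$. Near that fiber $\wt P$ is isomorphic to an open subset of $\C^{n-2}\times\bl_{(0,0)}(\C\times\CP^1)$, so $F'$ has normal bundle $\Oo^{n-2}\oplus\Oo(-1)$. The trivial summands are unobstructed and account for motion along $Z$. The coefficient is therefore the integral (R3)(b), and we get type (2).

\emph{The insertion $F$.} This has codimension $n-1$, and it forces $\bar\rho=z$. Hence \eqref{eq:whitedim} must equal $n-1$, that is, $h+c+\nu=2$. Since $\nu\ge2$, we have $h=c=0$, one edge and no other insertion. The output is a multiple of $\pt$.

To find the multiple, let $Z'$ be the component of $Z$ containing $z$, and let $E'$ be the part of $E$ over it. Choose $\eta\in H^{2n-4}(Y;\mathbb Q)$ with $\int_{Z'}\eta=1$, which is possible since $Z'$ is symplectic. Then $F=E'\cup\rho^*\eta$. We may move $\eta$ to the contact point. The divisor equation and type (2) then give $(E'\cdot dF')(-1)^{d-1}/d^2=(-1)^{d-1}/d$.

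\emph{The insertion $\psi^{m_i-1}\pt$.} This forces $\bar\rho$ to be a fixed point of $Y\setminus Z$. So $c=d$, no class from $\gamma$ can occur, and each edge receives $\pt$. Setting \eqref{eq:whitedim} equal to $n+m_i-1$, with $\nu=j+1$, gives \eqref{eq:type4}. Near this fiber $\wt P$ is the product of a ball in $\C^{n-1}$ with $\CP^1$, so the contribution is universal by locality. In genus zero the directions along the ball are unobstructed, and (R3)(a) gives $w_0(m|m)=1/m!$.
\end{proof}

We record the vertices of types (1)--(3) in the numbers
\begin{align}
R_{A-kF,g}(\mm;\gamma)&:=\sum_{\substack{r\ge0\\ d_1+\dots+d_r=k}}\frac{(-1)^{k-r}}{r!\,d_1\cdots d_r}\,
\langle\gamma\mid(\mm,\pt),(\mathbf d,[Z])\rangle_{A,g},\label{eq:R}\\
R_{A-kF,g}(\mm;\gamma,F)&:=\sum_{\substack{r\ge0\\ d_0+\dots+d_r=k}}\frac{(-1)^{k-r-1}}{r!\,d_1\cdots d_r}\,
\langle\gamma\mid(\mm,\pt),(d_0,\pt),(\mathbf d,[Z])\rangle_{A,g}.\label{eq:RF}
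\end{align}
The sums are over ordered tuples of positive integers, and $(\mathbf d,[Z])$ stands for $(d_1,[Z]),\dots,(d_r,[Z])$. We use the same formulas with $A$ replaced by any class $A'$ of positive area, and put $R=0$ if $\om(A')\le0$.

We record the vertices of type (4) in a universal transformation. For a family of numbers $Q_{B,g}(\mm;\gamma)$, put
\begin{equation}\label{eq:D}
(\Dd Q)_{B,g}(\mm;\gamma):=\sum_\Gamma\frac{\prod_ed_e}{|\Aut\Gamma|}\;\prod_{i=1}^bw_{h_i}(m_i|\mathbf d_i)\prod_{v\ \mathrm{black}}Q_{B_v,g_v}(\mathbf d_v;\gamma_v).
\end{equation}
The sum is over connected bipartite graphs of total genus $g$ with at least one black vertex and with $b$ labeled white vertices, all of type (4). The classes $B_v$ add up to $B$, the lists $\gamma_v$ partition $\gamma$, and $\mathbf d_v$ lists the edge weights at $v$. For the families below, the sum is finite by Gromov compactness.

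\begin{prop}\label{prop:master}
The invariant \eqref{eq:desc} equals $(\Dd R)_{A-kF,g}(\mm;\gamma)$. The same holds with the insertion $F$ added on both sides.
\end{prop}

\begin{proof}
Apply (R2) and Lemma~\ref{lem:white}. Vertices of types (1)--(3) are leaves, and deleting them leaves a graph as in \eqref{eq:D}. It remains to sum over the leaves attached to a given black vertex.

The $\ell$ leaves of type (1) give the unlisted contact points, and their automorphisms give the factor $1/\ell!$. After multiplying by its edge weight, a leaf of type (2) inserts $(d,[Z])$ with coefficient $(-1)^{d-1}/d$. Dividing by the automorphisms of $r$ such leaves is the same as summing over ordered tuples with weight $1/r!$. A leaf of type (3) inserts $(d_0,\pt)$ with coefficient $(-1)^{d_0-1}$.

Finally, $E\cdot dF'=d$ and $E\cdot(F+F')=0$. So the intersection number with $E$ is the total weight of the leaves of types (2) and (3). This gives \eqref{eq:R} and \eqref{eq:RF}.
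\end{proof}

\subsection{Independence of the divisor and the blowup formula}\label{ss:indep}

By \eqref{eq:type4}, the total edge weight of a graph in \eqref{eq:D} is at most $|\mm|$. Equality holds only if every white vertex has genus zero and one edge, and then there is just one black vertex. Therefore $\Dd$ is triangular:
\begin{equation}\label{eq:tri}
(\Dd Q)_{B,g}(\mm;\gamma)=\frac{Q_{B,g}(\mm;\gamma)}{\prod_i(m_i-1)!}+\Big(\text{a polynomial in values of $Q$ with }0<|\mm'|<|\mm|\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:inv}(i)]
Take $Z=\varnothing$, so that $R=N^Y$. Proposition~\ref{prop:master} says that
\begin{equation}\label{eq:DN}
(\Dd N^Y)_{A,g}(\mm;\gamma)=\gw_{M,A,g}\lll\psi^{m_1-1}\pt,\dots,\psi^{m_b-1}\pt,\gamma\rrr .
\end{equation}
The left side involves only genera at most $g$ and areas at most $\om(A)$, and $Y$ is hollow for all of these. The right side is independent of $Y$ and deformation invariant. By \eqref{eq:tri} and induction on $|\mm|$, so is $N^Y$.
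\end{proof}

We now drop the superscript $Y$. For $b=0$, equation \eqref{eq:DN} reads
\begin{equation}\label{eq:b0}
N_{M,A,g}(\varnothing;\gamma)=\gw_{M,A,g}\lll\gamma\rrr .
\end{equation}
The invariants $N$ are defined for all closed symplectic manifolds, and so in particular for $\wt M$.

\begin{thm}\label{thm:blowup}
Let $Z$ be a nonempty admissible hypersurface in a hollow divisor. Then $N_{\bl_ZM,A-kF,g}(\mm;\gamma)$ is given by \eqref{eq:R}, and $N_{\bl_ZM,A-kF,g}(\mm;\gamma,F)$ is given by \eqref{eq:RF}.
\end{thm}

\begin{proof}
We first show that $N_{\wt M}$ vanishes when $b\ge1$ and the class $B$ has $\om(\pi_*B)\le0$. For $B=0$ this holds by definition. Otherwise use an almost complex structure making $\pi$ holomorphic. Any stable map in class $B$ lies in $E$, so all descendant invariants with a point insertion vanish. Every graph in \eqref{eq:D} has a black vertex with $\om(\pi_*B_v)\le0$. The claim now follows from \eqref{eq:DN} for $\wt M$ and \eqref{eq:tri}, by induction on $|\mm|$.

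By definition $R$ vanishes on these classes too. So in computing $\Dd N_{\wt M}$ and $\Dd R$ in class $A-kF$, only classes $A'-k'F$ with $0<\om(A')\le\om(A)$ and genera at most $g$ occur. In this whole range the two transforms are equal, by \eqref{eq:DN} for $\wt M$ and Proposition~\ref{prop:master}. A second induction using \eqref{eq:tri} gives $N_{\wt M}=R$.
\end{proof}

\section{Comparison with counts of curves}\label{sec:count}

We now identify the invariants with counts of curves tangent to local divisors. In \S\ref{ss:limits} we rule out degenerations by index estimates. Theorem~\ref{thm:inv}(ii) is proved in \S\ref{ss:single}, and multibranched constraints are treated in \S\ref{ss:multi}.

\subsection{Limits of constrained curves}\label{ss:limits}

Fix distinct points $p_1,\dots,p_b$ with $b\ge1$, local divisors $D_i$ through them, and nonempty partitions $\Pp_i$. We consider two cases, in both of which the constrained index is zero:
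\begin{itemize}
\item[(A)] $n=2$ and $\sum|\Pp_i|=c_1(A)+g-1$;
\item[(B)] $g=0$, $M$ is semipositive, each $\Pp_i=(m_i)$ has one part, and $c_1(A)-\sum m_i=(n-2)(b-1)+1$.
\end{itemize}
Let $J$ be tame, and on small closed balls around the $p_i$ let it be integrable and preserve the $D_i$. Genericity refers to perturbations outside these balls. Let $\Mm^J(\Pp_1,\dots,\Pp_b)$ be the space of immersed $J$-curves of genus $g$ and class $A$ with distinct marked points, one for each part of each $\Pp_i$. The point corresponding to a part $m$ of $\Pp_i$ must map to $p_i$, with contact order at least $m$ to $D_i$.

We use the standard transversality results for simple curves \cite[Ch.~6]{MSal}, \cite[\S6]{CM1}, \cite[\S4]{IP1}. For generic $J$, tuples of distinct simple curves satisfying given incidence and jet conditions at distinct marked points form a manifold of the expected dimension. It suffices to perturb $J$ in an open set which all the curves meet. A branch through $p_i$ with contact order $o$ imposes $n-2+o$ conditions. Since real dimensions are even, spaces of negative expected dimension remain empty along generic paths.

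The \emph{contact order} of a connected component of $u^{-1}(p_i)$, for a stable map $u$, is the sum of the contact orders with $D_i$ of the nonconstant branches meeting it. We say that $u$ satisfies the constraints {\bf weakly} if each part of each $\Pp_i$ is assigned to a component of $u^{-1}(p_i)$, and every component has contact order at least the sum of its assigned parts.

The contact order of a component is the winding number of an equation for $D_i$ around the boundary of a small neighborhood of it. Hence a Gromov limit of constrained curves satisfies the constraints weakly (cf.\ \cite[Lem.~7.2]{CM1}). This remains true if the points of tangency only converge to $p_i$ along $D_i$.

\begin{lemma}\label{lem:limits}
Let $J$ be generic, or a member of a generic path. Let $u$ be an unmarked stable map of genus $g$ and class $A$ which satisfies the constraints weakly. Then $u$ has smooth domain and is an unbranched cover of a simple curve whose constrained index is zero. At each point of $u^{-1}(p_i)$ the contact order is exactly the sum of the assigned parts. In particular $u$ is immersed, and it is simple if some $\Pp_i$ has only one part.
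\end{lemma}

\begin{proof}
\emph{Case} (A). Let $u_1,\dots,u_a$ be the nonconstant components of the normalization. Say that $u_j$ has genus $g_j$ and is a $\kappa_j$-fold cover of a simple curve of genus $h_j$ and class $A_j$. Let $o_j$ be the sum of the contact orders of this simple curve over all its branches at all the $p_i$. The weak constraints, transversality, and the Riemann--Hurwitz formula give in turn
\begin{align*}
c_1(A)+g-1\le\sum\kappa_jo_j&\le\sum\kappa_j\big(c_1(A_j)+h_j-1\big)\\
&\le c_1(A)+\sum(g_j-1)\le c_1(A)+g-a .
\end{align*}
So $a=1$ and equality holds throughout. In particular $g_1=g$, so the domain could only differ from that of $u_1$ by trees of constant spheres, and stability excludes these. The other equalities say that the contact orders are exact, the constrained index is zero, and the cover is unbranched.

\emph{Case} (B). Let $v_1,\dots,v_q$ be the distinct simple spheres underlying $u$. Let $A_j$ be the class of $v_j$ and $\kappa_j$ its total multiplicity, so that $A=\sum\kappa_jA_j$. Let $o_{ij}$ be the largest contact order of a branch of $v_j$ at $p_i$, or zero if there is no such branch. Put
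$$b_j=\#\{i:o_{ij}>0\},\qquad \epsilon_j=c_1(A_j)-\sum_io_{ij}.$$
The domain is a tree, so each nonconstant component meets a given component of $u^{-1}(p_i)$ at most once. Hence $m_i\le\sum_j\kappa_jo_{ij}$, and therefore
\begin{equation}\label{eq:eps}
\sum\kappa_j\epsilon_j\le(n-2)(b-1)+1 .
\end{equation}
The constrained index of $v_j$ is $n-3+\epsilon_j-(n-2)b_j$, and it is nonnegative. If $b_j\ge1$, this gives $\epsilon_j\ge1$. If $b_j=0$, it gives $c_1(A_j)\ge3-n$, and then $\epsilon_j\ge0$ by semipositivity.

Form the graph which joins $v_j$ to $p_i$ whenever $o_{ij}>0$. It has $c\ge q+b-\sum b_j$ connected components. Since the image of $u$ is connected, we can join these components using intersection points other than the $p_i$. Say that we use $r_\alpha\geq2$ of the curves at the $\alpha$th such point, with $\sum(r_\alpha-1)=c-1$. That point imposes $n(r_\alpha-1)-r_\alpha\ge(n-2)(r_\alpha-1)$ conditions. Transversality for the tuple $(v_1,\dots,v_q)$ now gives
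\begin{align*}
0&\le\sum_j\big(n-3+\epsilon_j-(n-2)b_j\big)-(n-2)(c-1)\\
&\le\sum_j\epsilon_j-q-(n-2)(b-1)\;\le\;1-q,
\end{align*}
where the last step uses \eqref{eq:eps} and $\epsilon_j\ge0$. Thus $q=1$ and $\epsilon_1=(n-2)(b-1)+1$. By \eqref{eq:eps} we have $\kappa_1=1$, and hence $o_{i1}=m_i$ for all $i$. Stability excludes constant components. The constrained index is zero, so there is no further branch through any $p_i$.

In both cases a critical point of the simple curve would be a further condition, so $u$ is immersed. If $\Pp_i$ has one part, then $u^{-1}(p_i)$ is one point, so the unbranched cover has degree one.
\end{proof}

In genus zero, immersed curves are simple. By the lemma, $\Mm^J(\Pp_1,\dots,\Pp_b)$ is then the moduli space used in \cite{MS}.

\subsection{Curves with one branch at each point}\label{ss:single}

\begin{proof}[Proof of Theorem~\ref{thm:inv}(ii)]
Here $\Pp_i=(m_i)$. By Lemma~\ref{lem:limits}, the space $\Mm^J$ is compact and consists of exactly the simple curves satisfying the constraints. The same holds over a generic path of data $(J,p_i,D_i)$. So its signed count is independent of these data, and we are free to choose them.

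Take $Y$ hollow, $p_i\in Y$ and $D_i\subset Y$. Apply Lemma~\ref{lem:straight} with $Z=\varnothing$ and $S=\{p_1,\dots,p_b\}$. Let $J$ have bundle type on a thin closed tubular neighborhood $K$ of $Y$, and be generic elsewhere. The projection $K\to Y$ is holomorphic and its fibers are disks. By hollowness, no nonconstant curve of genus at most $g$ and area at most $\om(A)$ lies in $K$. So all the transversality used above holds for $J$. Moreover each curve in $\Mm^J$ is transverse to $Y$ away from its marked points, since another tangency would be a further condition.

Put $\ell=Y\cdot A-|\mm|$. If $\ell<0$, then $\Mm^J$ is empty by positivity of intersections, and the invariant is zero by definition. Otherwise consider a stable relative map with contact orders $(\mm,1^\ell)$ whose $i$th contact point lies over $p_i$.

By hollowness, each connected piece of its rubber part lies over a single point of $Y$. Its total contact order is therefore the same at both ends. So if we project to $M$, forget the marked points and stabilize, we get a map $u$ satisfying the constraints weakly. By Lemma~\ref{lem:limits}, $u$ lies in $\Mm^J$.

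Now $u$ is smooth of genus $g$, and its contact orders with $Y$ are exactly $(\mm,1^\ell)$. Hence each rubber piece has genus zero, is attached at one point, and carries one contact point. It is thus a chain of trivial cylinders, and stability rules out rubber levels and constant components altogether.

The constrained relative moduli space therefore consists of the curves of $\Mm^J$, each with the $\ell!$ orderings of its transverse intersections with $Y$. Marking a transverse intersection changes neither regularity nor sign. By (R1), the signed count of $\Mm^J$ is $N_{M,A,g}(\mm)$.
\end{proof}

\subsection{Multibranched constraints in dimension four}\label{ss:multi}

We now work in case (A). If $\tau$ is a set partition of the parts of $\Pp$, with equal parts regarded as distinct, let $\Pp^\tau$ be the partition obtained by adding up each block. In the next proof, the iterated blowup and the idea of moving points together along $D_i$ are taken from \cite[\S2.3, \S4.1]{MS}.

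\begin{prop}\label{prop:merge}
For generic $J$, the space $\Mm^J(\Pp_1,\dots,\Pp_b)$ is finite and regular. Let $\wh N^J(\Pp_1,\dots,\Pp_b)$ be its signed count, and let $\mm$ list all the parts of all the $\Pp_i$. Then
\begin{equation}\label{eq:merge}
N_{M,A,g}(\mm)=\sum_{\tau_1,\dots,\tau_b}\wh N^J(\Pp_1^{\tau_1},\dots,\Pp_b^{\tau_b}).
\end{equation}
\end{prop}

\begin{proof}
Choose holomorphic coordinates $(x,y)$ at each $p_i$ with $D_i=\{y=0\}$. Let $u\in\Mm^J$. Its underlying simple curve has constrained index zero, so generically it satisfies no further condition. Thus each branch at $p_i$ is a graph $y=f(x)$.

\emph{Step 1: regularity.} Since $u$ is immersed, the kernel of the constrained linearization consists of the solutions of the normal Cauchy--Riemann equation which vanish to order $m_j$ at the $j$th marked point. The index is zero, so we must show that this kernel is trivial.

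At each $p_i$ blow up $|\mm|$ times, always at the point of the proper transform of $D_i$ over $p_i$. A branch with contact order exactly $m_j$ lifts to a graph in the coordinates $(x,y/x^{m_j})$. Hence the lift $\wt u$ is immersed and has index zero, and the kernel above is the kernel of its normal operator. Now $\wt u$ is an unbranched cover of a simple curve. Wendl's theorem \cite[Thm.~B]{W} says that, for $J$ generic in an open set, all unbranched covers of simple curves meeting that set are regular. So the kernel is trivial.

\emph{Step 2: finiteness.} By Lemma~\ref{lem:limits}, any sequence in $\Mm^J$ has a subsequence converging smoothly to an immersion. Two marked points with the same image cannot collide in such a limit. So $\Mm^J$ is compact, and by Step 1 it is finite.

\emph{Step 3: the identity.} For each part $m_j$ of $\Pp_i$, choose a point $(t_j,0)\in D_i$, with all these points distinct. Let $t=(t_j)$ run through a sequence tending to zero, and take $J$ generic for each member of the sequence. By Theorem~\ref{thm:inv}(ii), the curves with contact order $m_j$ at the points $(t_j,0)$ have signed count $N_{M,A,g}(\mm)$.

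By Gromov compactness and Lemma~\ref{lem:limits}, for small $t$ each such curve is close to an element $u$ of some $\Mm^J(\Pp_1^{\tau_1},\dots,\Pp_b^{\tau_b})$. Here the $\tau_i$ record which marked points are close together. It suffices to show that each $u$ arises from exactly one curve, and that the signs agree.

By Step 1, the $J$-curves which are small normal graphs over $u$ form an oriented manifold $\mathcal U$ of real dimension $2|\mm|$. For $u'\in\mathcal U$ and a block $\beta$ of some $\tau_i$, the corresponding branch of $u'$ is a graph $y=f_\beta(x)$ over a fixed disk. The constraints say that $f_\beta$ is divisible by $\prod_{j\in\beta}(x-t_j)^{m_j}$, and they determine the marked points. Taking remainders gives maps
$$\Theta_t:\mathcal U\to\C^{|\mm|}$$
which depend smoothly on $t$, including at $t=0$. By Step 1, $u$ is a nondegenerate zero of $\Theta_0$. So for small $t$ the map $\Theta_t$ has exactly one zero near $u$, with the same sign. The remainders differ from the jets at the points $t_j$ by a complex linear isomorphism, so this is also the sign of the corresponding curve.
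\end{proof}

Let $\Aut\Pp$ be the group of permutations of equal parts of $\Pp$. Extending the genus zero definition of \cite{MS}, we put
$$N_{M,A,g}\lll\Pp_1,\dots,\Pp_b\rrr:=\frac{\wh N^J(\Pp_1,\dots,\Pp_b)}{\prod_i|\Aut\Pp_i|}.$$
The system \eqref{eq:merge} is unitriangular with respect to the total number of parts. Hence these numbers do not depend on $J$, $p_i$ or $D_i$. In positive genus they may include unbranched multiple covers.

\section{Closed formulas}

We finish by deriving the formulas of the introduction and evaluating them in two examples.

\subsection{Proofs of the main theorems}

The following statement allows further tangency and cohomology constraints. Applied $b$ times, it writes any $N_{M,A,g}(m_1,\dots,m_b;\gamma)$ as an integer combination of primary Gromov--Witten invariants of iterated blowups.

\begin{thm}\label{thm:general}
Let $Z_1,\dots,Z_m$ be nonempty admissible hypersurfaces of a hollow divisor, with $[Z_s]=s[Z_1]$. Then for all $\mm$ and $\gamma$,
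$$N_{M,A,g}(m,\mm;\gamma)=\sum_{s=1}^m(-1)^{m-s}\binom ms\,N_{\bl_{Z_s}M,\;A-mF,\;g}(\mm;\gamma,F).$$
\end{thm}

\begin{proof}
Let $G(s)$ be the right side of \eqref{eq:RF}, with $k=m$ and with $[Z]$ replaced by $s[Z_1]$. By Theorem~\ref{thm:blowup}, for $1\le s\le m$ this is the invariant of $\bl_{Z_s}M$ in the statement.

The terms of $G$ with a given $r$ are proportional to $s^r$, and $r\le m-1$ because $d_0\ge1$. So $G$ is a polynomial of degree less than $m$. Its constant term comes from $r=0$ and $d_0=m$, so
$$G(0)=(-1)^{m-1}N_{M,A,g}(m,\mm;\gamma).$$
The $m$th finite difference $\sum_{s=0}^m(-1)^{m-s}\binom msG(s)$ vanishes, and this is the asserted formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the $Z_s$ by Lemma~\ref{lem:exist}, and apply Theorem~\ref{thm:general} with $\mm$ and $\gamma$ empty. By \eqref{eq:b0}, the terms on the right are the Gromov--Witten invariants in \eqref{eq:main}. By Theorem~\ref{thm:inv}(ii), the left side is the invariant of \cite{MS} whenever that is defined.
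\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The products $\mathsf p_\mm=\mathsf p_{m_1}\cdots\mathsf p_{m_b}$ form a basis of the rational symmetric functions. Define a linear functional in degree $c_1(A)+g-1$ by $\Psi_{M,A}(\mathsf p_\mm)=N_{M,A,g}(\mm)$. We have \cite[\S I.2]{Mac}
$$\mathsf e_k=\sum_{r}\ \sum_{d_1+\dots+d_r=k}\frac{(-1)^{k-r}}{r!\,d_1\cdots d_r}\,\mathsf p_{d_1}\cdots\mathsf p_{d_r}.$$
Compare this with \eqref{eq:R} when $Z$ is one point. Theorem~\ref{thm:blowup} then says that
$$\Psi_{\bl^1M,A-kE}(f)=\Psi_{M,A}(f\,\mathsf e_k).$$
Iterating and using \eqref{eq:b0}, we find that $\Psi_{M,A}=\Phi$.

Next, expanding a product of power sums gives, for $\Pp=(m_1,\dots,m_k)$,
$$\mathsf p_{m_1}\cdots\mathsf p_{m_k}=\sum_\tau|\Aut\Pp^\tau|\;\mathsf m_{\Pp^\tau}.$$
So the numbers $\prod_i|\Aut\Pp_i|\cdot\Phi(\mathsf m_{\Pp_1}\cdots\mathsf m_{\Pp_b})$ solve the unitriangular system \eqref{eq:merge}. They therefore equal $\wh N^J(\Pp_1,\dots,\Pp_b)$.
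\end{proof}

\subsection{Computations}

\begin{example}[Lines in $\CP^3$]
As a check on \eqref{eq:main}, let $A$ be the line class, so that $m=3$. Take for $Y$ a smooth quintic surface containing no lines, and for $Z_s$ its intersection with a general surface of degree $3s$. This curve has degree $15s$ and genus $1+15s(3s+1)/2$. The invariant in class $A-3F$ corresponds to the classical count of trisecant lines through a general point of $Z_s$. Projecting from that point shows that this count is
$$\binom{15s-2}{2}-1-\frac{15s(3s+1)}2=90s^2-45s+2 .$$
The right side of \eqref{eq:main} becomes $3\cdot47-3\cdot272+677=2$, which is Salmon's number. \er
\end{example}

\begin{example}[Plane quartics of every genus]
By Theorem~\ref{thm:four} and the Girard--Waring formula for $\mathsf p_m=\mathsf m_{(m)}$, in dimension four we have
$$N_{M,A,g}\lll\T^{m-1}p\rrr=\sum_{\lambda=(k_1,\dots,k_r)}(-1)^{m-r}\,\frac{m\,(r-1)!}{|\Aut\lambda|}\;\gw_{\bl^rM,\;A-\sum k_iE_i,\;g},$$
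where $\lambda$ runs over the partitions of $m$. For plane quartics, the adjunction formula leaves only the partitions with $\sum\binom{k_i}2\le3-g$. The invariants with $0,1,2,\dots$ assigned double points are $620,96,12,1$ in genus zero, $225,20,1$ in genus one, $27,1$ in genus two, and $1$ in genus three. With an assigned triple point the genus zero invariant is $1$; see \cite{GP,V}. We obtain the following counts.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$g$ & $m$ & $N_{\CP^2,4[L],g}\lll\T^{m-1}p\rrr$\\ \hline
$0$ & $11$ & $620-11\cdot96+44\cdot12-77+11=26$\\
$1$ & $12$ & $225-12\cdot20+54=39$\\
$2$ & $13$ & $27-13=14$\\
$3$ & $14$ & $1$\\ \hline
\end{tabular}
\end{center}
The first row agrees with the value $T_4=26$ produced by the recursion of \cite{MS}. \er
\end{example}

\end{document}
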